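\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The normality of homogeneous balleans and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{54D15, 20F65, 22A05}
\keywords{Ballean, coarse space, normality, homogeneity, group ideal, slowly oscillating function, Polish group.}

\begin{document}
\begin{abstract}
We prove that a homogeneous ballean is normal if and only if it has a linearly ordered base or contains no pair of unbounded asymptotically disjoint sets. This applies to every group ideal on every group. In particular, for an infinite cardinal $\kappa\le|G|$ the ballean of the ideal $[G]^{<\kappa}$ on a group $G$ is normal if and only if $\kappa=|G|$ is regular, and the coarse structure of a Polish group is normal if and only if the group is locally bounded. A non-compact metrizable group with the ideal of relatively compact sets is normal if and only if it is locally compact and $\sigma$-compact, or is a dense subgroup of index two in a compact group. This gives, in ZFC, a normal group ballean with no linearly ordered base. We also construct a group whose slowly oscillating functions are all bounded but not all constant at infinity. These results answer the three problems on groups posed by Banakh and Protasov in their paper on normality and bounded growth.
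\end{abstract}

\maketitle

\section{Introduction and survey of results}

In General Topology, a normal homogeneous space can be very far from metrizable, as large compact groups show. In this paper we prove that the large-scale situation is much more rigid: a homogeneous ballean can be normal only for one of two evident reasons. We first fix the terminology, following \cite{BP}.

A {\em ballean} is a set $X$ with a family $\E$ of subsets of $X\times X$, called {\em entourages}. The entourages contain the diagonal and cover $X\times X$, and for any $E,E'\in\E$ the set $E\circ (E')^{-1}$ lies in an entourage. A {\em base} is a subfamily of $\E$ that is cofinal under inclusion. A ballean is metrizable exactly when it has a countable base. For $A\subset X$ put $E[A]=\{y:\exists x\in A\;(x,y)\in E\}$. The subsets of the balls $E[\{x\}]$ are called {\em bounded}. Subsets of $X$ are regarded as balleans with the restricted entourages.

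Sets $A,B\subset X$ are {\em asymptotically disjoint} if all the sets $E[A]\cap E[B]$ are bounded. A set $O$ is an {\em asymptotic neighborhood} of $A$ if all the sets $E[A]\setminus O$ are bounded. The ballean $X$ is
\begin{itemize}
\item {\em normal} if asymptotically disjoint sets always have disjoint asymptotic neighborhoods;
\item {\em ultranormal} if no two unbounded sets are asymptotically disjoint.
\end{itemize}
Ultranormal balleans are trivially normal. A function $f:X\to\IR$ is {\em slowly oscillating} if for all $E\in\E$ and $\e>0$ the points $x$ with $\mathrm{diam}\,f(E[\{x\}])>\e$ form a bounded set. We shall use two results of Protasov \cite{Prot}.

\begin{theorem}[Protasov]\label{t:prot}
\begin{enumerate}
\item Every ballean with a linearly ordered base is normal.
\item If $A,B$ are disjoint and asymptotically disjoint sets in a normal ballean $X$, then some slowly oscillating function $f:X\to[0,1]$ equals $0$ on $A$ and $1$ on $B$.
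\end{enumerate}
\end{theorem}

A {\em coarse equivalence} between two balleans is a relation $R$ that projects onto both of them and has the following property: for every entourage $E$ of either ballean there is an entourage $E'$ of the other such that points $R$-related to $E$-close points are $E'$-close. Normality, ultranormality and the existence of a linearly ordered base are invariant under coarse equivalences. The next notion is taken from \cite{BPRS}.

\begin{definition}
A ballean $X$ is {\em homogeneous} if every pair $(x,y)\in X\times X$ belongs to a coarse equivalence $R_{x,y}\subset X\times X$, and the entourage $E'$ above can be chosen depending on $E$ but not on $x,y$.
\end{definition}

Our main result will be proved in Section~\ref{s:main}.

\begin{theorem}\label{t:main}
An unbounded homogeneous ballean is normal if and only if it has a linearly ordered base or is ultranormal. These two cases exclude each other.
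\end{theorem}

Homogeneity cannot be omitted, since every ideal of sets covering $X$ is the family of bounded sets of a normal (discrete) ballean on $X$, see \cite[Example 1.10]{BP}.

The principal homogeneous balleans come from groups. A {\em group ideal} on a group $G$ is a family $\I$ of subsets of $G$ which contains the finite sets, does not contain $G$, and is closed under subsets, finite unions and the operation $(A,B)\mapsto AB^{-1}$. By $(G,\I)$ we denote the ballean with the entourages $\{(x,y):y\in\{x\}\cup Fx\}$, $F\in\I$. It is homogeneous because the right shifts preserve these entourages. Its bounded sets are the members of $\I$, and sets $A,B$ are asymptotically disjoint if and only if $FA\cap B\in\I$ for all $F\in\I$.

\begin{corollary}\label{c:group}
For any group ideal $\I$ on any group $G$, the ballean $(G,\I)$ is normal if and only if $\I$ has a linearly ordered base or $(G,\I)$ is ultranormal.
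\end{corollary}

Earlier results in this direction concern special ideals. Protasov \cite{Prot} treated the finite subsets of Abelian groups. Banakh and Protasov \cite[Theorems 1.21, 1.22]{BP} treated the ideal $[G]^{<\kappa}$ of sets of cardinality $<\kappa$ when $\kappa<|G|$, or $\kappa$ is regular, or $G$ is solvable. Protasov and Protasova \cite{PP} treated the macrocubes. The remaining case of $[G]^{<\kappa}$ is Problem 14.6 of \cite{BP}, which we can now answer affirmatively.

\begin{corollary}
For a group $G$ and an infinite cardinal $\kappa\le|G|$, the ballean $(G,[G]^{<\kappa})$ is normal if and only if $\kappa=|G|$ and $\kappa$ is regular.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.22]{BP}, the last condition holds exactly when $[G]^{<\kappa}$ has a linearly ordered base. So it suffices to exclude ultranormality. Choose $x_\alpha\in G$, $\alpha<\kappa$, so that no $x_\alpha$ is a product of at most three earlier elements and their inverses. Split these points into two sets $A,B$ of cardinality $\kappa$. The equality $a^{-1}a'=b^{-1}b'$ is impossible for $a\ne a'$ in $A$ and $b,b'\in B$. Hence $|gA\cap B|\le 1$ for all $g\in G$, and $A,B$ are asymptotically disjoint.
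\end{proof}

A {\em length function} on a group $G$ is a function $\ell:G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. A subset of a topological group is {\em coarsely bounded} if every continuous length function is bounded on it. Up to the inversion of the group, these sets define the coarse structure of Rosendal \cite{Ros}. For a Polish group this structure is metrizable if and only if the group is {\em locally bounded}, i.e., has a coarsely bounded neighborhood of the unit \cite[Chapter 2]{Ros}.

\begin{corollary}
The Rosendal coarse structure of a topological group is normal if and only if it is metrizable. For a Polish group this happens if and only if the group is locally bounded.
\end{corollary}

\begin{proof}
We can assume that some continuous length function $\ell$ is unbounded. Choose points $x_k$ with $\ell(x_{k+1})>\ell(x_k)+k$. The sets $\{x_{2k}\}_{k\in\w}$ and $\{x_{2k+1}\}_{k\in\w}$ are unbounded and asymptotically disjoint. By Corollary~\ref{c:group}, normality is equivalent to the existence of a linearly ordered base. Such a base has countable cofinality, because some countable set is unbounded.
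\end{proof}

Problem 14.5 of \cite{BP} asks whether the normality of $(G,\I)$ always forces $\I$ to have a linearly ordered base. By Corollary~\ref{c:group}, the only possible exceptions are ultranormal. They do occur, even for the ideal of relatively compact sets, whose coarse structure was studied in \cite{NR}. For metrizable groups we find all of them in Section~\ref{s:top}.

\begin{theorem}\label{t:top}
Let $G$ be a non-compact metrizable topological group and $\I$ be the ideal of its relatively compact subsets. The ballean $(G,\I)$ is normal if and only if either
\begin{enumerate}
\item $G$ is locally compact and $\sigma$-compact, or
\item $G$ is a dense subgroup of index $2$ in a compact metrizable group.
\end{enumerate}
In the second case $(G,\I)$ is ultranormal and $\I$ has no linearly ordered base.
\end{theorem}

\begin{example}\label{e:ultra}
For a free ultrafilter $\mathcal U$ on $\w$, the group $G=\{x\in\IZ_2^\w:x^{-1}(0)\in\mathcal U\}$ is dense and has index $2$ in $\IZ_2^\w$. So Problem 14.5 has a negative answer in ZFC. The finitely supported sequences form an unbounded subgroup of $G$, which gives a countable ultranormal example.
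\end{example}

Under the Continuum Hypothesis, an ultranormal group ballean can also be obtained from the known construction of a maximal ballean on a Boolean group, see \cite[Chapter 10]{PZ}.

The proof of Theorem~\ref{t:main} starts from the following phenomenon. If there is no linearly ordered base, then any non-trivial slowly oscillating function yields many elements whose positive and negative powers it separates. A by-product is a short proof of Holt's theorem \cite{Holt} that uncountable locally finite groups have one end (for torsion groups see \cite{DD}). Holt's theorem corresponds to the ideal of finite sets in the next result, proved in Section~\ref{s:axial}.

\begin{theorem}\label{t:holt}
Let $\I$ be a group ideal with no linearly ordered base on a torsion group $G$. If a set $A\subset G$ satisfies $FA\setminus A\in\I$ for all $F\in\I$, then $A\in\I$ or $G\setminus A\in\I$.
\end{theorem}

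Finally, consider the {\em finitary} ballean $(G,[G]^{<\w})$ of an infinite group $G$. It is {\em pseudobounded} if all its slowly oscillating functions are bounded. A function on $G$ is {\em constant at infinity} if it has a finite limit along the filter of cofinite sets. Problem 14.7 of \cite{BP} asks whether pseudoboundedness makes all slowly oscillating functions constant at infinity. We answer it in Section~\ref{s:pseudo}. As usual, $\mathfrak c$ is the continuum and $\mathfrak b$ is the least cardinality of a subset of $\w^\w$ that is unbounded under eventual domination.

\begin{theorem}\label{t:pseudo}
There is a group of cardinality $\mathfrak c$ whose finitary ballean is pseudobounded and carries a slowly oscillating function that is not constant at infinity. No group of cardinality $<\mathfrak b$ has these properties.
\end{theorem}

Section~\ref{s:op} contains some open problems on the ultranormal case.

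\section{Homogeneous balleans as subsets of groups}

In this section we place homogeneous balleans inside groups. For a subset $T$ of a group, $T^m$ denotes the set of products of $m$ elements of $T$. For a ballean of the form $(G,\I)$ one can simply take $T=G$ here and below.

\begin{lemma}\label{l:model}
For every unbounded homogeneous ballean $M$ there are a group $G$, a group ideal $\I$ on $G$ and a set $T=T^{-1}\subset G$ containing $1$ such that
\begin{enumerate}
\item for every $m\ge1$ the subballean $T^m$ of $(G,\I)$ is coarsely equivalent to $M$;
\item if the family of bounded subsets of $T$ has a linearly ordered base, then so does the ballean $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a set $K$ with $|K|=|M|$, and endow $M'=M\times K$ with the preimages of the entourages of $M$. Then $M'$ is coarsely equivalent to $M$. Let $x',y'\in M'$ lie over $x,y\in M$. Both coordinate maps $R_{x,y}\times K\to M$ have all fibers of cardinality $|K|$. So they lift to bijections $\alpha,\beta:R_{x,y}\times K\to M'$, which can be chosen to send a given point of $\{(x,y)\}\times K$ to $x'$ and $y'$, respectively. The permutation $\beta\circ\alpha^{-1}$ of $M'$ lies over $R_{x,y}$ and sends $x'$ to $y'$.

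Let $T$ consist of these permutations, their inverses and the identity. Let $G$ be the group generated by $T$, acting on $M'$ from the right. By homogeneity,
\begin{itemize}
\item[$(*)$] for every $m$ and every entourage $E$ of $M'$ there is an entourage $E_m$ such that $(xg,yg)\in E_m$ for all $(x,y)\in E$ and $g\in T^m$.
\end{itemize}
Fix $o\in M'$. Let $\I$ consist of all sets $F$ such that $F\subset T^m$ for some $m$ and $oF$ is bounded. If $oF\subset E[\{o\}]$ and $F,F'\subset T^m$, then $oFF'\subset E_m[oF']$ and $oF^{-1}\subset E_m^{-1}[\{o\}]$. Hence $\I$ is a group ideal.

The map $T^m\to M'$, $g\mapsto og$, is surjective. By $(*)$, a set of pairs $(og,oh)$ with $g,h\in T^m$ lies in an entourage if and only if the set of corresponding pairs $(o,ohg^{-1})$ does. This means that the elements $hg^{-1}$ form a member of $\I$, which proves (1).

Under the assumption of (2), the bounded subsets of $T^2$ also have a linearly ordered base $\mathcal F$, by (1). The sets $\{(x,y)\in T\times T:y\in\{x\}\cup Fx\}$, $F\in\mathcal F$, form a linearly ordered base of the ballean $T$, which is coarsely equivalent to $M$.
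\end{proof}

\section{Independent pairs and axial elements}\label{s:axial}

Let $\I$ be a group ideal on a group $G$. By an {\em operator} we mean a monotone map $\Sigma:\I\to\I$, and we write $\Sigma(x)$ for $\Sigma(\{x\})$. Points $a,b\in G$ are {\em $\Sigma$-independent} if $a\notin\Sigma(b)$ and $b\notin\Sigma(a)$.

For an unbounded set $A\subset G$, let $\add(A)$ be the least number of bounded subsets of $A$ with unbounded union. Let $\cof(A)$ be the cofinality of the family of bounded subsets of $A$. Then $\w\le\add(A)\le\cof(A)$, and this family has a linearly ordered base if and only if $\add(A)=\cof(A)$. The next lemma is a pointwise form of \cite[Lemma 5.2]{BP}.

\begin{lemma}\label{l:ind}
Let $\Sigma$ be an operator and $A,B\subset G$ be unbounded. If $A\times B$ contains no $\Sigma$-independent pair, then $\add(A)=\cof(A)=\add(B)=\cof(B)$.
\end{lemma}

\begin{proof}
For any bounded $F\subset A$ and $F'\subset B$ we have $F\subset\Sigma(F')$ or $F'\subset\Sigma(F)$. Let $\mathcal F$ be a family of bounded subsets of $A$ with unbounded union. For every bounded $F'\subset B$ some $F\in\mathcal F$ is not contained in $\Sigma(F')$, and then $F'\subset\Sigma(F)$. Hence $\cof(B)\le\add(A)$. By symmetry, $\cof(A)\le\add(B)$.
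\end{proof}

For the rest of this section we fix
\begin{itemize}
\item an unbounded set $T=T^{-1}\subset G$ with $1\in T$ and $\add(T)<\cof(T)$;
\item a number $n\in\IN$ and a set $X$ with $T^{2n}\subset X\subset G$;
\item a slowly oscillating function $f:X\to[0,1]$ such that the sets $T_0=T\cap f^{-1}(0)$ and $T_1=T\cap f^{-1}(1)$ are unbounded.
\end{itemize}

\begin{lemma}\label{l:gap}
For every operator $\Sigma$ there are $\Sigma$-independent points $a,b\in T$ with $f(a)-f(b)\ge\frac12$.
\end{lemma}

\begin{proof}
Put $T_-=T\cap f^{-1}[0,\frac12]$ and $T_+=T\cap f^{-1}[\frac12,1]$. If there are no such points, then Lemma~\ref{l:ind} applies to $T_1\times T_-$, $T_1\times T_0$ and $T_+\times T_0$. So the four cardinals $\add(T_\pm)$, $\cof(T_\pm)$ coincide. Since $T=T_-\cup T_+$, we get $\add(T)=\cof(T)$, a contradiction.
\end{proof}

Put $\e=\frac1{16n}$. As $f$ is slowly oscillating, the formula
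$$\Phi(F)=\{x\in X:\exists g\in F\ \ (gx\in X\mbox{ and }|f(gx)-f(x)|>\e)\}$$
defines an operator. Define another operator by $\Gamma(F)=BB$, where $B$ is the smallest symmetric set containing $\{1\}\cup F\cup\Phi(F\cup F^{-1})$. Thus $\Gamma(F)=\Gamma(F^{-1})$ is symmetric and contains $x^{\pm1}y^{\pm1}$ for all $x,y\in\{1\}\cup F\cup\Phi(F)$. Put $\Gamma_2=\Gamma\circ\Gamma$ and $\Gamma_3=\Gamma\circ\Gamma_2$.

\begin{definition}
An element $z\in T^2$ is {\em $n$-axial} if $f(z^i)-f(z^{-j})>\frac14$ for all $1\le i,j\le n$.
\end{definition}

\begin{lemma}\label{l:axial}
The set of $n$-axial elements is unbounded.
\end{lemma}

\begin{proof}
Given $D\in\I$, apply Lemma~\ref{l:gap} to the operator $F\mapsto\Gamma_3(F\cup D)$. For the resulting points $a,b$ put $z=b^{-1}a$. Since $b=az^{-1}$ and $a=bz$, independence gives
\begin{equation}\label{eq:z}
z\notin\Gamma_2(\{a\}\cup D)\cup\Gamma_2(\{b\}\cup D).
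\end{equation}
In particular, $z\notin D$. We claim that $z$ is $n$-axial. Since $z^{-1}=a^{-1}b$ and $b\notin\Phi(a^{-1})$, we have $|f(z^{-1})-f(b)|\le\e$.

Put $w_0=a$ and $w_{k+1}=s_kw_k$, where $s_k=b^{-1}$ for even $k$ and $s_k=a$ for odd $k$. Then $w_k\in T^{k+1}$, $w_{2i-1}=z^i$ and $w_{k+2}=w_kz$. We prove by induction on $k\le 2n-2$ that
$$w_k\notin\Phi(s_k),\quad\mbox{and consequently}\quad |f(w_{k+1})-f(a)|\le(k+1)\e .$$
For $k=0$ this holds since $a\notin\Gamma(b)$, and for $k=1$ since $z\notin\Gamma(a)$. For $k\ge2$ the inductive hypothesis gives
$$|f(w_kz^{-1})-f(z^{-1})|=|f(w_{k-2})-f(z^{-1})|\ge\tfrac12-(k-1)\e>\e .$$
So $z^{-1}\in\Phi(w_k)$ and $z\in\Gamma(w_k)$. The inclusion $w_k\in\Phi(s_k)$ would now imply $z\in\Gamma_2(s_k)$, contrary to (\ref{eq:z}). This completes the induction.

Thus $|f(z^i)-f(a)|<\frac18$ for $1\le i\le n$. Interchanging $a$ and $b$, we obtain $|f(z^{-j})-f(b)|<\frac18$ for $1\le j\le n$. Hence $z$ is $n$-axial.
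\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:holt}]
Assume that $A$ and $G\setminus A$ are unbounded. The characteristic function $f$ of $A$ is slowly oscillating, so the preceding proof applies with $T=X=G$. Now two values of $f$ that differ by at most $\e$ are equal. So no error accumulates, and the induction works for all $k$. It gives $z\in G$ with $f(z^i)=1$ and $f(z^{-i})=0$ for all $i\ge1$. Such an element has infinite order, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

The ``if'' part follows from Theorem~\ref{t:prot}(1). To see that the two cases exclude each other, assume that an unbounded ballean has a linearly ordered base. We can take it to be an increasing sequence $(E_\alpha)_{\alpha<\kappa}$, where $\kappa$ is an infinite regular cardinal. Sets of cardinality $<\kappa$ are bounded, so we can choose points $x_\alpha\notin(E_\alpha\cup E_\alpha^{-1})[\{x_\beta:\beta<\alpha\}]$. Any two disjoint cofinal subsets of $\kappa$ then index unbounded asymptotically disjoint sets.

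To prove the ``only if'' part, assume that an unbounded homogeneous ballean $M$ is normal, is not ultranormal, and has no linearly ordered base. Take $G,\I,T$ from Lemma~\ref{l:model}. Then $\add(T)<\cof(T)$. Put
$$n=64,\qquad \eta=\tfrac1{32},\qquad Y=T^{270},\qquad X=T^{400}.$$
The ballean $X$ is normal, and $T$ contains two unbounded asymptotically disjoint sets. Removing their bounded intersection, we make them disjoint. So Theorem~\ref{t:prot}(2) gives a function $f:X\to[0,1]$ as in Section~\ref{s:axial}, whose notation we keep. We shall construct asymptotically disjoint sets $P,Q\subset X$ that have no disjoint asymptotic neighborhoods.

Let $Z$ be the set of $n$-axial elements. It is unbounded by Lemma~\ref{l:axial}. For $z\in Z$ define $\theta_z:Y\to[0,1]$ by
$$\theta_z(x)=\frac1n\sum_{i=1}^nf(xz^{-i}).$$
This makes sense since $YT^{2n}\subset X$. As $z$ is $n$-axial,
\begin{equation}\label{eq:jump}
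\theta_z(z^{n+1})-\theta_z(1)>\tfrac14 .
\end{equation}
The purpose of the averaging is that the next estimate has no exceptional points $x$.

\begin{lemma}\label{l:quiet}
If $g\in G$ and $z\in Z\setminus\Gamma_2(g)$, then $|\theta_z(gx)-\theta_z(x)|\le\eta$ whenever $x,gx\in Y$.
\end{lemma}

\begin{proof}
Suppose that $xz^{-i},xz^{-j}\in\Phi(g)$ for some $1\le i<j\le n$, and put $k=j-i$. Then $z^k=(xz^{-j})^{-1}xz^{-i}\in\Gamma(g)$. Also $z\in\Gamma(z^k)$. This is clear for $k=1$, and for $k\ge2$ the inequality $f(z^{k-1})-f(z^{-1})>\frac14$ shows that $z^{-1}\in\Phi(z^k)$. So $z\in\Gamma_2(g)$, a contradiction. Hence $xz^{-i}\in\Phi(g)$ for at most one index $i$, and $|\theta_z(gx)-\theta_z(x)|\le\e+\frac1n\le\eta$.
\end{proof}

Consider the pseudometric $\rho(x,y)=\sup_{z\in Z}|\theta_z(x)-\theta_z(y)|$ on $Y$. For $F\in\I$ put
$$\Lambda(F)=\big(\Gamma_2(F)\big)^{n+1},\qquad
\Psi(F)=\{x\in Y:\exists g\in F\ \ (gx\in Y\mbox{ and }\rho(gx,x)>\eta)\}.$$
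Clearly, $\Lambda$ is an operator. Let $P$ be a maximal subset of $\{z^{n+1}:z\in Z\}\subset T^{130}$ such that $\rho(p,p')\ge\frac18=4\eta$ for all distinct $p,p'\in P$.

\begin{lemma}\label{l:P}
\begin{enumerate}
\item The map $\Psi$ is an operator.
\item The set $P$ is unbounded.
\item If $p\in P$ and $v\in T$, then $p\in\Lambda(pv)\cup\Lambda(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $x\in\Psi(F)$, and choose $g\in F$ and $z\in Z$ with $|\theta_z(gx)-\theta_z(x)|>\eta$. By Lemma~\ref{l:quiet}, $z\in\Gamma_2(F)$. Since $\eta>\e$, we have $xz^{-i}\in\Phi(F)$ for some $1\le i\le n$. So $\Psi(F)$ lies in the bounded set $\Phi(F)\Lambda(F)$.

2. Let $z\in Z$. By maximality, $\rho(p,z^{n+1})<\frac18$ for some $p\in P$. Then $\theta_z(p)-\theta_z(1)>\frac18$ by (\ref{eq:jump}), and $z\in\Gamma_2(p)$ by Lemma~\ref{l:quiet}. If $P$ were bounded, then $Z\subset\Gamma_2(P)$ would be bounded too.

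3. Write $p=z^{n+1}$ with $z\in Z$. By (\ref{eq:jump}), one of the numbers $\theta_z(pv\cdot v^{-1})-\theta_z(v^{-1})$ and $\theta_z(v^{-1})-\theta_z(1)$ exceeds $\frac18$. By Lemma~\ref{l:quiet}, $z$ belongs to $\Gamma_2(pv)$ or to $\Gamma_2(v^{-1})=\Gamma_2(v)$.
\end{proof}

Now put
$$Q=\{gp:\ g\in G,\ \ p\in P\cap\Lambda(g),\ \ gp\in Y,\ \ \rho(gp,p)\le2\eta\}.$$

\begin{lemma}\label{l:disj}
The sets $P$ and $Q$ are asymptotically disjoint.
\end{lemma}

\begin{proof}
Let $F\in\I$, $h\in F$ and $p'\in P\setminus\Psi(F)$. Assume that $hp'\in Q$, and write $hp'=gp$ as in the definition of $Q$. Then
$$\rho(p',p)\le\rho(p',hp')+\rho(gp,p)\le3\eta .$$
Hence $p'=p$, $h=g$, and $p'\in\Lambda(h)\subset\Lambda(F)$. This shows that $FP\cap Q$ lies in the bounded set $F\cdot(\Psi(F)\cup\Lambda(F))$.
\end{proof}

\begin{lemma}\label{l:meet}
Any asymptotic neighborhoods $O_P,O_Q$ of the sets $P,Q$ in $X$ intersect.
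\end{lemma}

\begin{proof}
By the definition of an asymptotic neighborhood, the formula
$$N(F)=\{p\in P:Fp\cap X\not\subset O_P\}\cup\{q\in Q:Fq\cap X\not\subset O_Q\}$$
defines an operator. Consider the operator
$$\Sigma(F)=N(F)\cup\Psi(F)\cup\Lambda(F)\cup\Psi(F)F^{-1}\cup F^{-1}N(F^{-1})F^{-1}.$$
Since $P$ is unbounded and $\add(T)<\cof(T)$, Lemma~\ref{l:ind} gives $\Sigma$-independent points $p\in P$ and $v\in T$. Thus
$$p\notin N(v)\cup\Psi(v)\cup\Lambda(v),\qquad vp\notin\Psi(p),\qquad pvp\notin N(p^{-1}).$$
The points $p$, $vp$ and $pvp$ lie in $T^{261}\subset Y$. From $p\notin\Psi(v)$ and $vp\notin\Psi(p)$ we get
$$\rho(pvp,p)\le\rho(pvp,vp)+\rho(vp,p)\le2\eta .$$
From $p\notin\Lambda(v)$ and Lemma~\ref{l:P}(3) we get $p\in\Lambda(pv)$. Therefore $pvp\in Q$. Now $pvp\notin N(p^{-1})$ implies $vp\in O_Q$, and $p\notin N(v)$ implies $vp\in O_P$.
\end{proof}

Lemmas~\ref{l:disj} and \ref{l:meet} contradict the normality of $X$. This proves Theorem~\ref{t:main}.

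\section{Proof of Theorem~\ref{t:top}}\label{s:top}

Let $G$ and $\I$ be as in Theorem~\ref{t:top}. The theorem follows from Theorem~\ref{t:main} and Lemmas~\ref{l:lc} and \ref{l:index} below.

\begin{lemma}\label{l:lc}
The ideal $\I$ has a linearly ordered base if and only if $G$ is locally compact and $\sigma$-compact.
\end{lemma}

\begin{proof}
The ``if'' part is clear. Being metrizable and non-compact, $G$ contains a countable unbounded set. So if $\I$ has a linearly ordered base, then it has a countable base $(C_k)_{k\in\w}$ of compact sets. If no $C_k$ is a neighborhood of $1$, choose points $x_k\notin C_k$ converging to $1$. They form a bounded set contained in no $C_k$, a contradiction.
\end{proof}

\begin{lemma}\label{l:prec}
If $(G,\I)$ is ultranormal, then $G$ is precompact.
\end{lemma}

\begin{proof}
Otherwise there are a symmetric neighborhood $W$ of $1$ and a sequence $(x_k)_{k\ge1}$ with $x_kx_l^{-1}\notin W^2$ for $k\ne l$. Every compact set contains only finitely many $x_k$. For $i<j$ put $d_{ij}=x_ix_j^{-1}$. By Ramsey's theorem we can pass to a subsequence so that the inclusion $d_{ij}^{-1}d_{kl}\in W$ holds either for all $i<j<k<l$ or for none. In the first case
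$$x_2x_3^{-1}=(d_{12}^{-1}d_{45})(d_{13}^{-1}d_{45})^{-1}\in W^2,$$
which is false. So the second case holds.

The sets $A=\{x_{2k}\}_{k\ge1}$ and $B=\{x_{2k-1}\}_{k\ge1}$ are unbounded. Hence $FA\cap B$ is infinite for some compact set $F=F^{-1}$, and $d_{ij}\in F$ for infinitely many pairs $i<j$. For a fixed $i$ there are only finitely many such $j$, since $x_j\in Fx_i$. So we can find such pairs with $i_1<j_1<i_2<j_2<\cdots$. By the compactness of $F$, we have $d_{i_rj_r}^{-1}d_{i_sj_s}\in W$ for some $r<s$, a contradiction.
\end{proof}

\begin{lemma}\label{l:index}
The ballean $(G,\I)$ is ultranormal if and only if $G$ is a dense subgroup of index $2$ in a compact metrizable group.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:prec}, we can assume that the completion $K\ne G$ of $G$ is a compact metrizable group. A subset of $G$ is unbounded if and only if it contains a sequence converging to a point of $K\setminus G$.

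Assume that $G$ has index $2$ in $K$. Given unbounded sets $A,B$, choose $a_k\in A$ and $b_k\in B$ with $a_k\to x\notin G$ and $b_k\to y\notin G$. Then $b_ka_k^{-1}\to yx^{-1}\in G$. So the set $F=\{b_ka_k^{-1}\}_{k\in\w}$ is bounded, while $FA\cap B\supset\{b_k\}_{k\in\w}$ is not. Thus $(G,\I)$ is ultranormal.

If the index is larger than $2$, choose $x,y\in K\setminus G$ with $y\notin Gx$. Let $A,B\subset G$ be sequences converging to $x,y$, respectively. For a compact set $F\subset G$, the compact set $F\cdot(A\cup\{x\})\subset G\cup Gx$ does not contain $y$. So $FA\cap B$ is finite, and the unbounded sets $A,B$ are asymptotically disjoint.
\end{proof}

\section{Proof of Theorem~\ref{t:pseudo}}\label{s:pseudo}

In this section all groups carry their finitary balleans. For a set $\Omega$, let $c_0(\Omega)$ be the Banach space of real functions tending to zero along the cofinite filter. If a group $H$ acts on $\Omega$ from the left, a {\em cocycle} is a map $b:H\to c_0(\Omega)$ such that
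$$b(gh)(x)=b(g)(hx)+b(h)(x).$$
Cocycles correspond to homomorphic sections of the semidirect product $H\ltimes c_0(\Omega)$. So a cocycle can be prescribed arbitrarily on a free basis, and two cocycles on the factors of an amalgamated product extend to it if they agree on the common subgroup.

For $\Omega=H$, the formula $b(g)(x)=f(gx)-f(x)$ assigns a cocycle to each slowly oscillating function $f$. Every cocycle $b$ arises in this way, from the function $f(g)=b(g)(1)$.

We combine the embedding method of Higman, Neumann and Neumann \cite{HNN} with the known fact that a uniform distortion of all sequences makes all length functions bounded (see Cornulier's appendix to \cite{CF}). The new point is to carry a cocycle through the embeddings. For $k\ge1$ consider the words
$$w_k(r,s)=rs^{100k+1}\,rs^{100k+2}\cdots rs^{100k+100}$$
of length $L_k=10^4k+5150$. Each subword of $w_k$ of length at least $L_k/10$ contains a subword $rs^jr$, and hence occurs at only one place in the whole list $w_1,w_2,\dots$. In particular, these words form a Nielsen reduced set, so they freely generate a subgroup of the free group $F(r,s)$.

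\begin{lemma}\label{l:free}
Let $F(r,s)$ act freely on a set $\Omega$, and let $(v_k)_{k\ge1}$ be a bounded sequence in $c_0(\Omega)$. Then there is a cocycle $b:F(r,s)\to c_0(\Omega)$ with $b(w_k)=v_k$ for all $k$.
\end{lemma}

\begin{proof}
The directed edges $x\to rx$ and $x\to sx$ turn $\Omega$ into a forest. Let $\Pi$ be the set of the directed paths $\gamma_{k,x}$ from $x$ to $w_kx$. A $c_0$-function $c$ on the edges specifies $b(r)$ and $b(s)$, and then $b(w_k)(x)$ is the sum of $c$ along $\gamma_{k,x}$. We need to make this sum equal to $v_k(x)$.

Choose a root in each tree. The vertex of $\gamma=\gamma_{k,x}$ nearest to the root divides $\gamma$ into at most two legs. Call the first $L_k/10$ edges of each leg, counted from this vertex, {\em shallow} in $\gamma$ (all edges of a shorter leg are shallow). Call the other edges of $\gamma$ {\em deep}. Their number $D(\gamma)$ is at least $\frac45L_k$.

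An edge is deep in at most one path. Indeed, if it is deep in $\gamma_{k,x}$ and $\gamma_{l,y}$ with $k\le l$, then the next $L_k/10$ edges toward the root lie in both paths. Their label occurs only once in our list of words, so the two paths coincide.

For $t\in c_0(\Pi)$ let $c_t$ equal $t(\gamma)$ on the deep edges of each path $\gamma$, and $0$ on the remaining edges. Then $c_t$ is a $c_0$-function. For $c=c_t$ the required equations read $t+St=t_0$, where
$$t_0(\gamma_{k,x})=\frac{v_k(x)}{D(\gamma_{k,x})},\qquad
(St)(\gamma)=\frac1{D(\gamma)}\sum_{e\text{ shallow in }\gamma}c_t(e).$$
Here $t_0\in c_0(\Pi)$ because $L_k\to\infty$, and $\|St\|_\infty\le\frac14\|t\|_\infty$. If $t$ has finite support, then for each $k$ only finitely many paths $\gamma_{k,x}$ meet the support of $c_t$, and $|(St)(\gamma)|\le\|c_t\|_1/D(\gamma)$. So $St\in c_0(\Pi)$. By continuity, $S$ maps $c_0(\Pi)$ into itself, and $t=\sum_{j\ge0}(-S)^jt_0$ is a solution.
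\end{proof}

By a {\em pair} $(H,f)$ we mean a group $H$ with a slowly oscillating function $f:H\to[0,1]$. A pair $(H',f')$ {\em extends} $(H,f)$ if $H$ is a subgroup of $H'$, $f'{\restriction}H=f$, and $f'(hx)=f'(x)$ for all $h\in H$ and $x\in H'\setminus H$. This relation is transitive, and the union of a chain of extensions is a pair extending all its members.

\begin{lemma}\label{l:step}
For every pair $(H,f)$ and every sequence $(g_k)_{k\ge1}$ in $H$ there is an extension $(H',f')$ such that $H'$ is generated by $H$ and four elements $r,s,r',s'$ satisfying $g_k=w_k(r,s)^{-1}w_k(r',s')$ for all $k$.
\end{lemma}

\begin{proof}
The elements $w_k(r,s)g_k$ freely generate a subgroup of $H*F(r,s)$, as the projection onto $F(r,s)$ shows. Let $H'$ be the amalgamated product of $H*F(r,s)$ and $F(r',s')$ that identifies $w_k(r,s)g_k$ with $w_k(r',s')$.

Let $b:H\to c_0(H)\subset c_0(H')$ be the cocycle of $f$, where functions on $H$ are extended by zero. Extend $b$ to $H*F(r,s)$ by $b(r)=b(s)=0$. The functions $b(w_k(r,s)g_k)=b(g_k)$ have norm at most $1$. So Lemma~\ref{l:free} gives a cocycle $F(r',s')\to c_0(H')$ that agrees with $b$ on the common subgroup. Hence $b$ extends to $H'$.

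The function $g\mapsto f(1)+b(g)(1)$ on $H'$ is slowly oscillating, extends $f$, and is constant on each coset $Hx\ne H$. Its composition $f'$ with the nearest point retraction $\IR\to[0,1]$ has the same properties.
\end{proof}

Now we construct the required group. Start with $\IZ$ and the characteristic function of the positive integers. Given a pair $(H,f)$ with $|H|\le\mathfrak c$, apply Lemma~\ref{l:step} successively to all sequences in $H$, taking unions at limit steps. Repeating this procedure $\w_1$ times, we obtain a pair $(G,f)$ with $|G|=\mathfrak c$. The function $f$ takes each of the values $0,1$ infinitely often, so it is not constant at infinity.

Every sequence $(g_k)$ in $G$ lies in one of the $\w_1$ stages, and hence has the form given in Lemma~\ref{l:step}. Thus $\ell(g_k)=O(L_k)$ for every length function $\ell$ on $G$. It follows that $\ell$ is bounded, for otherwise we could choose $g_k$ with $\ell(g_k)>kL_k$. If $\psi:G\to\IR$ is slowly oscillating, then $\ell(g)=\sup_x|\psi(gx)-\psi(x)|$ is a length function and $|\psi(g)-\psi(1)|\le\ell(g)$. So $G$ is pseudobounded.

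The second assertion of Theorem~\ref{t:pseudo} is contained in the following lemma.

\begin{lemma}
Let $G$ be an infinite group with $|G|<\mathfrak b$. If some slowly oscillating function $f:G\to\IR$ is not constant at infinity, then $G$ is not pseudobounded.
\end{lemma}

\begin{proof}
If $G$ is countable, it has a length function with finite balls, whose square root is unbounded and slowly oscillating. So assume that $G$ is uncountable and $f$ is bounded. Composing $f$ with a piecewise linear map, we can assume that $f(G)\subset[0,1]$ and that $f^{-1}(0)$, $f^{-1}(1)$ are infinite.

For each $n$, Lemma~\ref{l:axial} with $T=X=G$ gives an $n$-axial element $z_n$. Its order exceeds $n$. The function $\theta_n(x)=\frac1n\sum_{i=1}^nf(xz_n^{-i})$ is slowly oscillating. For every $g\in G$ the numbers $m_n(g)=\sup_x|\theta_n(gx)-\theta_n(x)|$ tend to zero, since each difference is an average of one fixed $c_0$-function over $n$ distinct points.

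Choose $n_g\in\w^\w$ so that $m_n(g)<1/j^2$ for $j\ge1$ and $n\ge n_g(j)$. As $|G|<\mathfrak b$, some strictly increasing function $\nu\in\w^\w$ eventually dominates all $n_g$. Put $c_n=j$ for $\nu(j)\le n<\nu(j+1)$, and $c_n=0$ for $n<\nu(0)$. Then $c_n\to\infty$ and $c_nm_n(g)\to0$ for all $g$. Hence the function
$$\psi(x)=\sup_n c_n|\theta_n(x)-\theta_n(1)|$$
is finite. It is slowly oscillating, because $|\psi(gx)-\psi(x)|$ is at most the supremum of the $c_0$-functions $c_n|\theta_n(gx)-\theta_n(x)|$, whose norms tend to zero. It is unbounded, because $\psi(z_n^{n+1})\ge c_n/4$.
\end{proof}

\section{Some Open Problems}\label{s:op}

Theorem~\ref{t:main} leaves the structure of ultranormal homogeneous balleans undescribed. Example~\ref{e:ultra} uses an ultrafilter, and we do not know whether some non-definable object is necessary.

\begin{problem}
Let $\I$ be a group ideal on a countable group $G$, which is Borel as a subset of $2^G$. If $(G,\I)$ is normal, must it be metrizable?
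\end{problem}

\begin{problem}
Can one construct in ZFC an ultranormal ballean $(\IZ,\I)$, where $\I$ is a group ideal on the integers?
\end{problem}

\begin{problem}
Is there, in ZFC, a group of cardinality $\mathfrak b$ with the properties stated in Theorem~\ref{t:pseudo}?
\end{problem}

\end{document}
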